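\documentclass[a4paper,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Heis}{\mathrm{H}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\title[Heisenberg subgroups, noncommutative $L^p$-spaces and expanders]{Heisenberg subgroups, noncommutative $L^p$-spaces of high rank lattices and nonembeddability of expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of two rigidity theorems of de Laat and de la Salle. The first is the failure of the completely bounded approximation property for noncommutative $L^p$-spaces of high rank lattices. The second is the nonembeddability of the associated expanders into Banach spaces whose $k$-dimensional subspaces lie at distance $O(k^\beta)$ from a Hilbert space, for some $\beta<\frac12$. Both follow from a norm estimate for one explicit matrix and a variant of Mautner's lemma.

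The proof also lowers the rank that is needed. The range $p>2+\frac{2}{n-2}$, previously known for $\SL(2n-3,\Z)$, is obtained for $\SL(n,\Z)$.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{dLdlS}, de Laat and de la Salle derived two rigidity properties of high rank lattices from harmonic analysis on spheres. The purpose of this article is to prove both by a simpler argument, which also gives more.

The first property concerns the noncommutative $L^p$-space $L^p(L(\Gamma))$ of the von Neumann algebra of a discrete group $\Gamma$. This space has the completely bounded approximation property (CBAP) if its identity map is a pointwise limit of finite-rank maps with uniformly bounded completely bounded norms. Lafforgue and de la Salle \cite{LdlS} showed that the CBAP fails for $\Gamma=\SL(3,\Z)$ when $p<\frac43$ or $p>4$. By \cite[Theorem 1.1]{dLdlS}, it fails for $\Gamma=\SL(r,\Z)$ when $r\geq 2n-3$ and $p<2-\frac2n$ or $p>2+\frac2{n-2}$. We prove the following.

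\begin{thm}\label{thm=lp}
If $n\geq3$ and $p\in\left[1,2-\frac2n\right)\cup\left(2+\frac2{n-2},\infty\right]$, then $L^p(L(\SL(n,\Z)))$ fails the CBAP.
\end{thm}

The range of $p$ grows with $n$, so Theorem \ref{thm=lp} contains \cite[Theorem 1.1]{dLdlS}, with $r\geq n$ in place of $r\geq2n-3$. As far as we know, this improvement is new for every $n\geq4$; see \cite{dlSKakeya} for a recent account of the problem. On $\SL(n,\R)$, rigidity in the range $p>2+\frac2{n-2}$ was known for multipliers that depend only on the Hilbert--Schmidt norm \cite[Theorem B]{PRdlS}. For $n=3$, Lai and Liu \cite{LaiLiu} have shown that the range cannot be enlarged by an obstruction to approximation by Schur multipliers. Lattices in other simple Lie groups are treated in Theorem \ref{thm=lp_general}.

The proof in \cite{dLdlS} follows Lafforgue's method \cite{Lafforgue}, which is surveyed in \cite{dlSICM}. It estimates Gegenbauer polynomials, deduces Schatten class bounds for averaging operators on a sphere, transfers them to bi-invariant multipliers, and chains the resulting inequalities along a path in the Weyl chamber. We use none of these steps. Instead, we fix a regular diagonal matrix $D$ and consider the elements $g$ for which $\varphi(gD^k)-\varphi(D^k)$ is exponentially small in $k$, uniformly over smoothed multipliers $\varphi$. This set is closed under products. As in Mautner's lemma, it contains the upper triangular elementary matrices. It also contains the elementary matrices just below the diagonal, by an estimate on the Heisenberg group (Proposition \ref{prop=heisenberg}) whose proof needs only a geometric series, Parseval's identity and a dyadic sum. So the set is the whole group, and the choice $g=D$ shows that $\varphi(D^k)$ converges at a uniform rate.

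The gain in rank comes from the choice of Heisenberg subgroup. At the position $(i+1,i)$ we use all $n-2$ remaining coordinates at once, whereas each step in \cite{dLdlS} uses coordinates on one side only.\\

We turn to the second property. For a real Banach space $X$, let $d_k(X)$ be the supremum of the Banach--Mazur distances from subspaces of $X$ of dimension at most $k$ to Hilbert spaces. We consider the condition
\begin{equation}\label{eq=dk}
d_k(X)\leq Kk^\beta\quad\textrm{for all }k\geq1,
\end{equation}
where $K>0$ and $0\leq\beta<\frac12$.

\begin{thm}\label{thm=expanders}
Suppose that $X$ satisfies \eqref{eq=dk}, and let $n\geq3$ be so large that $\beta<\frac{n-2}{2n-2}$. For any finite symmetric generating set of $\SL(n,\Z)$, the Cayley graphs of the quotients $\SL(n,\Z/i\Z)$, $i\geq1$, admit no coarse embedding into $X$.
\end{thm}

This is \cite[Theorem 1.3]{dLdlS}; the version for general lattices is Theorem \ref{thm=expanders_general}. Our proof needs neither the Howe--Moore property nor a comparison of Schatten norms with vector-valued operator norms, and superreflexivity plays no role in it. Here the novelty lies in the proof, since stronger results are now known. Strong property (T) relative to these spaces was established in high rank in \cite{dLMdlS}. Uniformly convex spaces were settled in rank two in \cite{Oppenheim,dLdlS2}, and Yao \cite{Yao} has treated $\SL(3,\R)$ for all spaces of nontrivial type.

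Several ingredients are borrowed. The strategy of producing a Cauchy sequence of averages is Lafforgue's, and our matrix is a real analogue of the incidence matrices used over non-Archimedean fields in \cite{Lafforgue,LdlS}. The use of Heisenberg groups in place of compact groups in the Archimedean setting is due to Oppenheim \cite{Oppenheim} and was developed in \cite{dLdlS2}. A continuous version of our band-limited kernel for $n=3$, with a telescoping decomposition, appears in \cite{Yao}, where it serves to estimate spherical averages. The passages between a Lie group and its lattices are taken from \cite{Haagerup,Lafforgue,LdlS}, and we include their proofs.

Section \ref{sec=prelim} introduces a norm that controls both multipliers and matrix coefficients. Section \ref{sec=heisenberg} contains the estimate on the Heisenberg group. Theorems \ref{thm=lp} and \ref{thm=expanders} are proved in Sections \ref{sec=lp} and \ref{sec=expanders}, respectively.

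\section{Preliminaries}\label{sec=prelim}
We write $\|A\|$ for the operator norm of a matrix $A$ and $\|A\|_p$ for its Schatten $p$-norm. The value of a constant $C$ may change from line to line.

\subsection{A norm for functions on a group}
\begin{dfn}
Let $\beta\geq0$, and let $\varphi$ be a complex function on a group $G$. We denote by $\|\varphi\|_\beta\in[0,\infty]$ the least constant such that
\begin{equation}\label{eq=norm}
\Big|\sum_{i,j=1}^NA_{ij}\,\varphi(g_ih_j)\Big|\leq\|\varphi\|_\beta\,N^{1+\beta}\|A\|
\end{equation}
for all $N\geq1$, all real $N\times N$ matrices $A$ and all $g_1,\dots,g_N,h_1,\dots,h_N\in G$.
\end{dfn}

Taking $N=1$ gives $\sup|\varphi|\leq\|\varphi\|_\beta$. Padding with zeros shows that \eqref{eq=norm} also holds for rectangular matrices with at most $N$ rows and at most $N$ columns. It is immediate that the norm does not increase under left or right translation, under composition with a group homomorphism, or under averaging.

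\subsection{Lattices}\label{subsec=lattices}
Let $\Gamma$ be a lattice in a connected Lie group $G$; in particular, $G$ is unimodular. Choose a Borel set $\Omega$ of representatives for $G/\Gamma$, and normalize the Haar measure by $|\Omega|=1$. For $g\in G$ and $\omega\in\Omega$, write
\[
g\omega=(g\cdot\omega)\,\gamma(g,\omega)\quad\textrm{with }g\cdot\omega\in\Omega\textrm{ and }\gamma(g,\omega)\in\Gamma.
\]
This defines a measure-preserving action of $G$ on $\Omega$, and $\gamma(gh,\omega)=\gamma(g,h\cdot\omega)\gamma(h,\omega)$.

\subsection{Noncommutative $L^p$-spaces and the CBAP}
The algebra $L(\Gamma)$ is generated by the left regular representation $\lambda$ of $\Gamma$ and carries the trace $\tau(x)=\langle x\delta_1,\delta_1\rangle$. For $p<\infty$, the space $L^p(L(\Gamma))$ is its completion for the norm $\tau(|x|^p)^{1/p}$, and $L^\infty(L(\Gamma))=L(\Gamma)$. We need one fact about operator spaces \cite[Lemma 1.7]{Pisier}: for a completely bounded map $T$ on $L^p(L(\Gamma))$, the norm of $\mathrm{id}\otimes T$ on $L^p(M_N\otimes L(\Gamma))$ is at most $\|T\|_{cb}$ for every $N$.

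The next lemma is a form of the reduction in \cite{Haagerup} and \cite[Theorem 2.5 and Corollary 3.13]{LdlS}.

\begin{lemma}\label{lemma=cbap}
Let $\Gamma$ be a lattice in a connected Lie group $G$, let $p\in[1,\infty]$, and put $\beta=\min(\frac1p,1-\frac1p)$. If $L^p(L(\Gamma))$ has the CBAP, then the constant function $1$ is the pointwise limit of a sequence in $C_0(G)$ that is bounded for $\|\cdot\|_\beta$.
\end{lemma}

\begin{proof}
For a bounded finite-rank map $T$ on $L^p(L(\Gamma))$, put $\varphi(\gamma)=\tau(\lambda(\gamma)^*T(\lambda(\gamma)))$. The Fourier coefficients of an element of $L^1(L(\Gamma))$ vanish at infinity, so $\varphi\in c_0(\Gamma)$.

Take $g_i,h_j\in\Gamma$ and a matrix $B\in M_N$. Starting from $B\otimes1$, multiply on the left by $\mathrm{diag}(\lambda(g_i))$ and on the right by $\mathrm{diag}(\lambda(h_j))$, apply $\mathrm{id}\otimes T$, undo the two multiplications, and apply the contraction $\mathrm{id}\otimes\tau$. The outcome is the matrix $(B_{ij}\varphi(g_ih_j))$. Hence
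\begin{equation}\label{eq=schur}
\|(B_{ij}\varphi(g_ih_j))\|_p\leq\|T\|_{cb}\|B\|_p.
\end{equation}
If $p\geq2$, take $B=A$. The sum in \eqref{eq=norm} has modulus at most
\[
N\|(A_{ij}\varphi(g_ih_j))\|\leq N\|T\|_{cb}\|A\|_p\leq\|T\|_{cb}N^{1+\frac1p}\|A\|.
\]
If $p<2$, take for $B$ the matrix of ones, which has $\|B\|_p=N$. By H\"older's inequality, the sum has modulus at most $N^{1-\frac1p}\|A\|\cdot\|T\|_{cb}N$. In both cases, $\|\varphi\|_\beta\leq\|T\|_{cb}$.

We now induce to $G$ by setting
\[
\widetilde\varphi(g)=\int_\Omega\varphi(\gamma(g,\omega))\,d\omega=\sum_{\gamma\in\Gamma}\varphi(\gamma)\,|g\Omega\cap\Omega\gamma|.
\]
Each function $g\mapsto|g\Omega\cap\Omega\gamma|$ is a coefficient of the regular representation of $G$, so it lies in $C_0(G)$. These functions sum to $1$ and $\varphi\in c_0(\Gamma)$, so the series converges uniformly and $\widetilde\varphi\in C_0(G)$. The cocycle identity and a change of variable give
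\[
\widetilde\varphi(gh)=\int_\Omega\varphi\big(\gamma(g,\omega)\,\gamma(h,h^{-1}\cdot\omega)\big)\,d\omega.
\]
Applying \eqref{eq=norm} for each $\omega$, we obtain $\|\widetilde\varphi\|_\beta\leq\|\varphi\|_\beta$.

Since $\Gamma$ is countable, the CBAP provides a sequence of finite-rank maps with bounded cb-norms whose functions $\varphi$ tend to $1$ pointwise. The functions $\widetilde\varphi$ then tend to $1$ pointwise by dominated convergence.
\end{proof}

\subsection{Coarse embeddings}
Let $S$ be a finite symmetric generating set of $\Gamma$, and let $\Lambda<\Gamma$ have finite index. The Schreier graph $(\Gamma/\Lambda,S)$ has an edge from $v$ to $sv$ for each $v\in\Gamma/\Lambda$ and $s\in S$. A coarse embedding of a sequence of graphs into $X$ is a sequence of $1$-Lipschitz maps $f_i$ from their vertex sets to $X$ such that $\|f_i(v)-f_i(w)\|\to\infty$ as the distance from $v$ to $w$ tends to infinity, uniformly in $i$.

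\section{Harmonic analysis on the Heisenberg group}\label{sec=heisenberg}
Fix an integer $d\geq1$ and $0\leq\beta<\frac{d}{2d+2}$, and put
\[
\kappa=\frac d2-(d+1)\beta>0,\qquad\varepsilon=\frac12\min(1,\kappa).
\]
Constants in this section depend only on $d$ and $\beta$. The Heisenberg group $\Heis_d$ is the simply connected Lie group of matrices
\[
x(a)z(c)y(b)=\begin{pmatrix}1&b^t&c\\0&1_d&a\\0&0&1\end{pmatrix},\qquad a,b\in\R^d,\ c\in\R.
\]
The elements $z(c)$ are central, and $y(b)x(a)=x(a)z(a\cdot b)y(b)$.

The following proposition says that a function that is nearly constant in the directions $x$ and $y$ is also nearly constant along the centre.

\begin{prop}\label{prop=heisenberg}
Let $q=2^k$ with $k\geq1$, and let $\Phi\colon\Heis_d\to\C$ be continuous with $\|\Phi\|_\beta\leq1$. Suppose that $\psi(c)=\Phi(z(c))$ is $1$-Lipschitz and that
\begin{equation}\label{eq=flat}
|\Phi(x(a)z(c)y(b))-\psi(c)|\leq q^{-1}\quad\textrm{for all }a,b\in[0,q]^d\textrm{ and }c\in\R.
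\end{equation}
Then $|\psi(s)-\psi(0)|\leq C(1+|s|)q^{-\varepsilon}$ for every $s\in\R$.
\end{prop}

Write $e(t)=e^{2\pi it}$ and $\widehat f(\theta)=\int f(c)e(-\theta c)\,dc$. Fix a real even Schwartz function $\chi$ such that $\widehat\chi$ equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. Put
\[
f(c)=\chi(c)-\tfrac12\chi(\tfrac c2).
\]
Then $\widehat f(\theta)=\widehat\chi(\theta)-\widehat\chi(2\theta)$ is supported in $\{\frac18\leq|\theta|\leq\frac12\}$. Let $I=\{1,\dots,q\}^d$.

\begin{lemma}\label{lemma=matrix}
For $t\in\R$, consider the real matrix indexed by $I\times\Z$ with entries
\[
A_{(b,l),(a,l')}=f\big(t+l+l'+\tfrac{a\cdot b}q\big).
\]
Every finite submatrix of $A$ has operator norm at most $C(q\log q)^{d/2}$.
\end{lemma}

\begin{proof}
For $\frac18\leq|\theta|\leq\frac12$, let $F_\theta$ be the $q\times q$ matrix $(e(\theta jj'/q))_{1\leq j,j'\leq q}$. The diagonal entries of $F_\theta F_\theta^*$ equal $q$. For $j\neq j'$, its $(j,j')$ entry is a geometric sum of modulus at most
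\[
|\sin(\pi\theta(j-j')/q)|^{-1}\leq\frac{4q}{|j-j'|}.
\]
The norm of a Hermitian matrix is at most its largest absolute row sum, so $\|F_\theta\|^2\leq Cq\log q$. (This is a weak form of the large sieve inequality.) Therefore the matrix $(e(\theta\,a\cdot b/q))_{a,b\in I}=F_\theta^{\otimes d}$ has norm at most $C(q\log q)^{d/2}$.

For a finitely supported function $u$ on $I\times\Z$, put $u_\theta(a)=\sum_lu(a,l)e(\theta l)$. By Parseval's identity, $\int_{-1/2}^{1/2}\|u_\theta\|_2^2\,d\theta=\|u\|_2^2$. For two such functions $u$ and $w$, Fourier inversion gives
\[
\sum A_{(b,l),(a,l')}w(b,l)u(a,l')=\int_{-1/2}^{1/2}\widehat f(\theta)e(\theta t)\sum_{a,b\in I}e(\theta\,a\cdot b/q)\,w_\theta(b)u_\theta(a)\,d\theta.
\]
By the Cauchy--Schwarz inequality, the right-hand side has modulus at most $C(q\log q)^{d/2}\|w\|_2\|u\|_2$.
\end{proof}

\begin{lemma}\label{lemma=onescale}
Under the hypotheses of Proposition \ref{prop=heisenberg}, for $s\in\R$ and $0<r\leq q$,
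\[
\Big|\int_\R f(c)\psi(s+rc)\,dc\Big|\leq C\big(q^{-\kappa}(\log q)^{d/2}+q^{-1}\big).
\]
\end{lemma}

\begin{proof}
Let $t\in[0,1]$. For $a,b\in I$ and integers $1\leq l\leq q$ and $|l'|\leq(d+2)q$, put
\[
g_{b,l}=y(rb/q)\,z(s+r(t+l)),\qquad h_{a,l'}=z(rl')\,x(a).
\]
Then
\[
g_{b,l}h_{a,l'}=x(a)z(s+rc)y(rb/q),\quad\textrm{where }c=t+l+l'+\tfrac{a\cdot b}q.
\]
There are at most $N=(2d+5)q^{d+1}$ indices of each kind. Hence \eqref{eq=norm} and Lemma \ref{lemma=matrix} give
\begin{equation}\label{eq=test}
\Big|\sum_{a,b,l,l'}f(c)\,\Phi\big(x(a)z(s+rc)y(rb/q)\big)\Big|\leq Cq^{(d+1)(1+\beta)}(q\log q)^{d/2}.
\end{equation}

Fix $(a,b,l)$. Summing over $l'$ and integrating over $t\in[0,1]$ amounts to integrating in $c$ over an interval. This interval contains $[-q,q]$, because $0\leq l+a\cdot b/q\leq(d+1)q$. Since $a$ and $rb/q$ lie in $[0,q]^d$, we may apply \eqref{eq=flat}. As $|\psi|\leq1$, the resulting integral differs from $\int_\R f(c)\psi(s+rc)\,dc$ by at most
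\[
q^{-1}\|f\|_1+\int_{|c|>q}|f(c)|\,dc\leq Cq^{-1}.
\]
It remains to integrate \eqref{eq=test} over $t$ and divide by the number $q^{2d+1}$ of triples $(a,b,l)$. The exponent of $q$ becomes $(d+1)(1+\beta)+\frac d2-(2d+1)=-\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop=heisenberg}]
Put $\psi_r(s)=\int\chi(c)\psi(s+rc)\,dc$. The integral in Lemma \ref{lemma=onescale} equals $\psi_r(s)-\psi_{2r}(s)$. Summing over $r=2^j$ for $-k\leq j<k$, we get
\[
\sup_s|\psi_{1/q}(s)-\psi_q(s)|\leq Ck\big(q^{-\kappa}(\log q)^{d/2}+q^{-1}\big)\leq Cq^{-\varepsilon}.
\]
Since $\psi$ is $1$-Lipschitz and $\int\chi=1$, we have $\sup|\psi-\psi_{1/q}|\leq C/q$. Since $|\psi|\leq1$ and $\psi_q(s)=\int\chi(c-\frac sq)\psi(qc)\,dc$, we have $|\psi_q(s)-\psi_q(0)|\leq\|\chi'\|_1|s|/q$. These three inequalities prove the proposition.
\end{proof}

\section{Approximation properties for $L^p(L(\SL(n,\Z)))$}\label{sec=lp}
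Fix $n\geq3$ and $0\leq\beta<\frac{n-2}{2n-2}$, and let $\varepsilon$ be as in Section \ref{sec=heisenberg} for $d=n-2$. Let $G$ be a connected simple Lie group whose Lie algebra $\mathfrak g$ contains $\mathfrak{sl}(n,\R)$. For Theorems \ref{thm=lp} and \ref{thm=expanders}, only $G=\SL(n,\R)$ is needed.

\begin{thm}\label{thm=noapprox}
No sequence in $C_0(G)$ that is bounded for $\|\cdot\|_\beta$ converges pointwise to $1$.
\end{thm}

The inequality $\min(\frac1p,1-\frac1p)<\frac{n-2}{2n-2}$ describes exactly the range of $p$ in Theorem \ref{thm=lp}. Thus Theorem \ref{thm=lp} follows from Theorem \ref{thm=noapprox} and Lemma \ref{lemma=cbap}.

Fix a norm on $\mathfrak g$, and write $e^U=\exp(U)\in G$ for $U\in\mathfrak g$. Let $E_{ij}$ be the matrix units, and put
\[
\Delta=\mathrm{diag}(n-1,n-3,\dots,1-n),\qquad D=e^{(\log4)\Delta}.
\]
Then $\Ad(D)E_{ij}=16^{j-i}E_{ij}$ for $i\neq j$. In particular, $D^k\to\infty$ in $G$.

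Call a probability measure on $G$ \emph{smooth} if it has a density in $C_c^\infty(G)$, and fix one such measure $\nu$. For a smooth $\mu$ and a bounded continuous $\varphi\colon G\to\C$, put
\[
\varphi_\mu(g)=\iint\varphi(ugv)\,d\mu(u)\,d\nu(v).
\]
Then $\|\varphi_\mu\|_\beta\leq\|\varphi\|_\beta$. By smoothness, the total variation norms of $\mu*\delta_{e^U}-\mu$ and $\delta_{e^U}*\nu-\nu$ are $O(\|U\|)$. Hence
\begin{equation}\label{eq=lipschitz}
|\varphi_\mu(e^Uge^V)-\varphi_\mu(g)|\leq C_\mu(\|U\|+\|V\|)\|\varphi\|_\beta\qquad(g\in G,\ U,V\in\mathfrak g).
\end{equation}

Both main theorems rest on the following estimate.

\begin{prop}\label{prop=main}
For every $g\in G$ and every smooth $\mu$, there is a constant $C_{\mu,g}$ such that, for all bounded continuous $\varphi\colon G\to\C$ and all $k\geq1$,
\begin{equation}\label{eq=main}
|\varphi_\mu(gD^k)-\varphi_\mu(D^k)|\leq C_{\mu,g}\,2^{-\varepsilon k}\|\varphi\|_\beta.
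\end{equation}
\end{prop}

Let $G_0$ be the set of $g\in G$ for which the proposition holds (for every smooth $\mu$). The main step is to treat the elementary matrices just below the diagonal.

\begin{lemma}\label{lemma=negative}
For $1\leq i<n$ and $s\in\R$, the element $e^{sE_{i+1,i}}$ belongs to $G_0$.
\end{lemma}

\begin{proof}
Put $Z=E_{i+1,i}$. For each of the $d=n-2$ indices $j\notin\{i,i+1\}$, define
\[
(U_j,V_j)=\begin{cases}(-E_{i+1,j},\,E_{j,i})&\textrm{if }j<i,\\(E_{j,i},\,E_{i+1,j})&\textrm{if }j>i+1.\end{cases}
\]
Then $[V_j,U_j]=Z$, and all other pairs among the $U_j$, the $V_j$ and $Z$ commute. The point of this choice is that every $V_j$ is strictly upper triangular.

Let $q=2^k$, and index the coordinates of $\R^d$ by the same indices $j$. Since $\Heis_d$ is simply connected, there is a continuous homomorphism $\iota\colon\Heis_d\to G$ with
\[
\iota(x(a))=e^{q^{-2}\sum a_jU_j},\qquad\iota(y(b))=e^{q^2\sum b_jV_j},\qquad\iota(z(c))=e^{cZ}.
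\]
Suppose that $\|\varphi\|_\beta\leq1$, and put $\Phi(h)=\varphi_\mu(\iota(h)D^k)$, so that $\|\Phi\|_\beta\leq1$. By \eqref{eq=lipschitz}, the function $\psi(c)=\varphi_\mu(e^{cZ}D^k)$ is Lipschitz, with a constant independent of $k$ and $\varphi$. For $a,b\in[0,q]^d$, we have
\[
\Phi(x(a)z(c)y(b))=\varphi_\mu(e^U\,e^{cZ}D^k\,e^V),
\]
where $U=q^{-2}\sum a_jU_j$ and $V=q^2\sum b_j\Ad(D^{-k})V_j$. Here $\|U\|\leq C/q$ and $\|V\|\leq Cq^316^{-k}=C/q$. By \eqref{eq=lipschitz} again, $\Phi/C'$ satisfies the hypotheses of Proposition \ref{prop=heisenberg} for some $C'$ independent of $k$ and $\varphi$. The conclusion of that proposition is \eqref{eq=main} for $g=e^{sZ}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop=main}]
If $\mu$ is smooth, then so is $\mu'=\mu*\delta_g$, and
\[
\varphi_\mu(ghD^k)-\varphi_\mu(D^k)=\big(\varphi_{\mu'}(hD^k)-\varphi_{\mu'}(D^k)\big)+\big(\varphi_\mu(gD^k)-\varphi_\mu(D^k)\big).
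\]
Hence $G_0$ is closed under products.

Suppose that $V\in\mathfrak g$ satisfies $[\Delta,V]=mV$ with $m\geq1$. Then $e^VD^k=D^ke^{4^{-mk}V}$, so $e^V\in G_0$ by \eqref{eq=lipschitz}. This applies to $V=sE_{ij}$ for $i<j$ and $s\in\R$. These elements and those of Lemma \ref{lemma=negative} generate $\SL(n,\R)$, which completes the proof for this group.

For general $G$, note that $\Delta$ is the semisimple element of an $\mathfrak{sl}_2$-triple in $\mathfrak{sl}(n,\R)$. Thus $\mathfrak g=\bigoplus_{m\in\Z}\mathfrak g_m$, where $\ad\Delta=m$ on $\mathfrak g_m$. Let $\mathfrak h$ be the subalgebra generated by the $E_{i+1,i}$ and the $\mathfrak g_m$ with $m\geq1$. It contains $\mathfrak{sl}(n,\R)$, so by the representation theory of $\mathfrak{sl}_2$ it contains the $\mathfrak g_m$ with $m\leq-1$ as well. The subalgebra generated by all $\mathfrak g_m$ with $m\neq0$ is normalized by $\mathfrak g_0$, so it is a nonzero ideal. Hence $\mathfrak h=\mathfrak g$. A connected Lie group is generated by any family of one-parameter subgroups whose generators generate its Lie algebra. We conclude that $G_0=G$.
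\end{proof}

\begin{proof}[Proof of Theorem \ref{thm=noapprox}]
If $\varphi\in C_0(G)$, then $\varphi_\nu(D^k)\to0$. Taking $g=D$ and $\mu=\nu$ in \eqref{eq=main} and summing a geometric series, we obtain
\[
|\varphi_\nu(D^k)|\leq C2^{-\varepsilon k}\|\varphi\|_\beta\quad\textrm{for all }k\geq1.
\]
Along a bounded sequence that converges pointwise to $1$, the left-hand side tends to $1$ for each $k$, by dominated convergence. This is impossible for large $k$.
\end{proof}

To express the result in terms of the real rank, we recall a standard fact.

\begin{lemma}\label{lemma=rank}
A simple real Lie algebra of real rank $r\geq9$ contains $\mathfrak{sl}(r,\R)$.
\end{lemma}

\begin{proof}
The restricted root system is of type $A$, $B$, $C$, $D$ or $BC$, so it has simple roots $\alpha_1,\dots,\alpha_{r-1}$ that form a diagram of type $A_{r-1}$. Choose $\mathfrak{sl}_2$-triples $(e_i,h_i,f_i)$, where $e_i$ and $f_i$ lie in the root spaces of $\alpha_i$ and $-\alpha_i$ and $h_i$ is the coroot of $\alpha_i$ \cite[Proposition 6.52]{Knapp}. The only roots in the span of the $\alpha_i$ are those of $A_{r-1}$, so these elements satisfy Serre's relations. They therefore generate a copy of $\mathfrak{sl}(r,\R)$.
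\end{proof}

Together with Theorem \ref{thm=noapprox} and Lemma \ref{lemma=cbap}, this gives the following result, which contains \cite[Theorem 4.7]{dLdlS}.

\begin{thm}\label{thm=lp_general}
Let $n\geq3$, and let $\Gamma$ be a lattice in a connected simple Lie group whose Lie algebra contains $\mathfrak{sl}(n,\R)$, for instance one of real rank at least $\max(9,n)$. Then $L^p(L(\Gamma))$ fails the CBAP for $p\in\left[1,2-\frac2n\right)\cup\left(2+\frac2{n-2},\infty\right]$.
\end{thm}

\begin{rem}
For $1<p<\infty$ in this range, the operator space approximation property fails as well. By \cite[Corollary 3.13]{LdlS}, that property yields functions in $c_0(\Gamma)$ that tend to $1$ pointwise and define uniformly completely bounded Schur multipliers on the Schatten $p$-class. Such functions satisfy \eqref{eq=schur} with a uniform constant, and the rest of the argument is unchanged.
\end{rem}

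\section{Non-coarse-embeddability of expander families}\label{sec=expanders}
We keep the notation $n$, $\beta$, $\varepsilon$, $G$, $D$, $\nu$ of Section \ref{sec=lp}. Banach spaces are real and representations are strongly continuous. For a compactly supported measure $\mu$, we write $\pi(\mu)\xi=\int\pi(g)\xi\,d\mu(g)$.

\subsection{Coefficients of isometric representations}
Suppose that $X$ satisfies \eqref{eq=dk}. Any vectors $\xi_1,\dots,\xi_N\in X$ span a subspace that is $KN^\beta$-isomorphic to a Hilbert space. Hence, for every real $N\times N$ matrix $A$,
\begin{equation}\label{eq=vector}
\sum_i\Big\|\sum_jA_{ij}\xi_j\Big\|^2\leq K^2N^{2\beta}\|A\|^2\sum_j\|\xi_j\|^2.
\end{equation}
By integration, \eqref{eq=vector} passes to $X$-valued $L^2$-spaces and their subspaces. It is the only property of $X$ that we use.

\begin{thm}\label{thm=projection}
Let $m_k=\nu*\delta_{D^k}*\nu$. If $\pi$ is an isometric representation of $G$ on a Banach space $X$ satisfying \eqref{eq=vector}, then there is a projection $P$ onto the $G$-invariant vectors such that
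\[
\|\pi(m_k)-P\|\leq CK2^{-\varepsilon k}\quad\textrm{for all }k\geq1.
\]
The constant $C$ is independent of $X$ and $\pi$.
\end{thm}

\begin{proof}
Let $\varphi(g)=\langle\pi(g)\xi,\eta\rangle$ for unit vectors $\xi\in X$ and $\eta\in X^*$. By the Cauchy--Schwarz inequality and \eqref{eq=vector},
\[
\Big|\sum_{i,j}A_{ij}\varphi(g_ih_j)\Big|\leq\sum_i\Big\|\sum_jA_{ij}\pi(h_j)\xi\Big\|\leq KN^{1+\beta}\|A\|.
\]
So $\|\varphi\|_\beta\leq K$, and Proposition \ref{prop=main} gives
\[
\|\pi(\mu)\pi(gD^k)\pi(\nu)-\pi(\mu)\pi(D^k)\pi(\nu)\|\leq C_{\mu,g}K2^{-\varepsilon k}.
\]
The case $g=D$ shows that $\pi(\mu)\pi(D^k)\pi(\nu)$ converges in norm to an operator $P_\mu$, and that $P=P_\nu$ satisfies the stated inequality. The general case shows that $\pi(\mu)\pi(gD^k)\pi(\nu)\to P_\mu$ for every $g\in G$. By dominated convergence,
\[
\pi(\mu)\pi(g)P\xi=\lim_k\int\pi(\mu)\pi(ghD^k)\pi(\nu)\xi\,d\nu(h)=P_\mu\xi.
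\]
The right-hand side is independent of $g$, so $\pi(\mu)(\pi(g)P\xi-P\xi)=0$ for every smooth $\mu$. Letting $\mu$ concentrate at the identity, we find that $P\xi$ is invariant. Finally, $P$ fixes the invariant vectors, because each $\pi(m_k)$ does.
\end{proof}

\subsection{Non-coarse-embeddability}
We conclude with a version of Lafforgue's argument \cite{Lafforgue}, which builds on ideas of Margulis and Gromov.

\begin{thm}\label{thm=expanders_general}
Suppose that $X$ satisfies \eqref{eq=dk}, and let $n\geq3$ satisfy $\beta<\frac{n-2}{2n-2}$. Let $\Gamma$ be a lattice in a connected simple Lie group $G$ whose Lie algebra contains $\mathfrak{sl}(n,\R)$, for instance one of real rank at least $\max(9,n)$. Let $S$ be a finite symmetric generating set of $\Gamma$, and let $\Gamma_i<\Gamma$ be subgroups of finite index tending to infinity. Then the graphs $(\Gamma/\Gamma_i,S)$ admit no coarse embedding into $X$.
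\end{thm}

\begin{proof}
Fix $k$ so that the bound in Theorem \ref{thm=projection} is at most $\frac14$, and put $m=m_k$. With the notation of Section \ref{subsec=lattices}, choose $R$ so that the set of pairs $(g,\omega)$ for which $\gamma(g,\omega)$ has word length greater than $R$ has $(m\otimes d\omega)$-measure at most $\frac1{16}$. Neither choice depends on $i$.

Let $f\colon\Gamma/\Gamma_i\to X$ be $1$-Lipschitz. After subtracting a constant, we may assume that it has mean zero. Identify $G/\Gamma_i$, with its invariant probability measure, with $\Omega\times\Gamma/\Gamma_i$. The action then reads $g(\omega,v)=(g\cdot\omega,\gamma(g,\omega)v)$. Let $\pi$ be the resulting representation on the functions of mean zero in $L^2(G/\Gamma_i;X)$. It has no nonzero invariant vector, because the action is transitive. Hence $\|\pi(m)\|\leq\frac14$.

Put $F(\omega,v)=f(v)$, so that $\|F\|^2=\mathbb E_v\|f(v)\|^2$, where $\mathbb E_v$ is the average over $\Gamma/\Gamma_i$. Then
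\begin{align*}
\tfrac9{16}\|F\|^2\leq\|F-\pi(m)F\|^2&\leq\int\|\pi(g^{-1})F-F\|^2\,dm(g)\\
&=\iint\mathbb E_v\|f(\gamma(g,\omega)v)-f(v)\|^2\,d\omega\,dm(g)\\
&\leq R^2+\tfrac1{16}\cdot4\|F\|^2.
\end{align*}
Thus $\|F\|\leq2R$, and $\|f(v)\|\leq4R$ for at least three quarters of the vertices. Since the degrees are bounded and $|\Gamma/\Gamma_i|\to\infty$, any such set of vertices has diameter tending to infinity with $i$. Its image has diameter at most $8R$, which rules out a coarse embedding.
\end{proof}

Theorem \ref{thm=expanders} is the case in which $\Gamma=\SL(n,\Z)$ and $\Gamma_i$ is the kernel of reduction modulo $i$.

\end{document}
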